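\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cW}{{\cal W}}

\begin{document}

\title{General Relativity without a symmetry group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
I classify the consistent field theories whose Hamiltonian is one constraint
per space point, the sum of an ultralocal quadratic kinetic term and a local
potential. No symmetry is assumed. There may be any number of fields from five
upward, they have no tensor character, and the potential may contain
derivatives of any finite order. Suppose that the kinetic metric has at most
one negative direction, that the highest derivatives enter nondegenerately, and
that Dirac's algorithm stops after giving at most three secondary constraints.
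Then, locally, there are exactly three possibilities: a Nambu--Goto 3-brane,
general relativity coupled to scalar fields, and a frozen theory whose momentum
constraints commute with all the constraints. As an application, \'O
Murchadha's derivation of general relativity from the linear group is proved
for potentials of any order, provided that the linearized potential involves
the trace-free field. Without such a proviso it is false. There is an invariant
potential with six derivatives which closes, has two degrees of freedom, and is
not general relativity.
\end{abstract}

\maketitle

The canonical variables of general relativity are a Riemannian 3-metric
$g_{ab}$ and its momentum $\pi^{ab}$, and the Hamiltonian is a sum of
constraints \cite{adm}. After multiplication by $\sqrt g$ the scalar constraint
is
\begin{equation}
H=\pi^{ab}\pi_{ab}-\tfrac12(\tr\pi)^2-gR. \label{adm}
\end{equation}
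Write $H[N]=\int NH$ and $q^{ab}=g\,g^{ab}$. Two scalar constraints have the
Poisson bracket
\begin{equation}
\begin{gathered}
\{H[N_1],H[N_2]\}=\int\pi^{ab}\cL_Yg_{ab},\\
Y^a=q^{ab}(N_1\partial_bN_2-N_2\partial_bN_1).
\end{gathered}\label{dirac}
\end{equation}
This generates a spatial diffeomorphism, under which $H$ is a density, and so
no further constraints arise. It is natural to ask how much of this structure
must be assumed in order to recover the rest.

Hojman, Kucha\v r and Teitelboim \cite{hkt} obtained Eq.(\ref{adm}) from the
metric and the complete constraint algebra. Barbour, Foster and \'O Murchadha
\cite{bfom} asked only that the algebra close in some way. The momentum
constraint was then seen to follow from the scalar one \cite{om1,am}. Farkas and
Martinec \cite{fm} allowed a general potential, and Gomes and Shyam \cite{gs} a
general local quadratic kinetic term. In all of this work the Hamiltonian is
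built covariantly from a spatial metric.

\'O Murchadha \cite{om} weakened this last assumption. He took a field of
positive matrices, required invariance only under rigid linear transformations,
and found that closure leads to general relativity. He examined potentials with
two derivatives in each term, and expected nothing new at higher orders.

Here I remove the linear group, the matrices, and the bound on the number of
derivatives. I will show that closure still produces the metric and its
diffeomorphisms, but that there are two other ways of closing, and one of them
respects the linear group.

Take $m\ge5$ fields $\phi^i$, with momenta $p_i$, on an open set of
$\mathbb R^3$. Let
\begin{equation}
H=\tfrac12G^{ij}(x,\phi)p_ip_j+V(x,\phi,\partial\phi,\dots,\partial^k\phi),
\label{H}
\end{equation}
where $k\ge1$ is the true order of $V$. The inverse $G_{ij}$ is a metric on
field space, and I assume that it has at most one negative direction. All
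functions are real analytic. Unless stated otherwise I work near a generic
value of $x$, the fields and their derivatives. I call the kinetic term $K$ and
use the velocity $v=G^{-1}p$ in place of $p$.

Let $\ell(w)$ be the linearization of $V$ in the direction $w$. Then
\begin{equation}
\{H[N_1],H[N_2]\}=\int\big[N_1\ell(N_2v)-N_2\ell(N_1v)\big]. \label{HH}
\end{equation}
The secondary constraints \cite{d} therefore say that the operator
$N\mapsto\ell(Nv)$ is formally self-adjoint. I call such a $v$
{\it horizontal}. I say that $H$ {\it closes} if the following hold.

1) The secondary constraints are equivalent to at most three constraints
$\cD^a$, linear in the momenta. This means that each set is a linear
combination of the other and its derivatives, with field-dependent
coefficients.

2) With $\cD[\xi]=\int\xi_a\cD^a$, the bracket $\{\cD[\xi],\cD[\xi']\}$ is a
combination of the $\cD$'s, and
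\begin{equation}
\{H(x),\cD[\xi]\}=\cC H(x)+\hbox{terms containing }\cD. \label{close}
\end{equation}
Here $\cC$ is any differential operator whose coefficients are local in $\xi$
and the fields and do not involve the momenta.

For $k\le2$ the first condition is automatic. Write
$\ell(w)=V_iw^i+V^a(\partial_aw)+\sigma^{ab}(\partial_a\partial_bw)$, where
$V^a$ and $\sigma^{ab}=\sigma^{ba}$ are covectors in field space. Then
Eq.(\ref{HH}) is $\cD[N_1dN_2-N_2dN_1]$, with
\begin{equation}
\cD^a=V^a(v)+\sigma^{ab}(\partial_bv)-(\partial_b\sigma^{ab})(v). \label{D}
\end{equation}

For any $k$, let $\sigma^{a_1\dots a_k}$ be the covectors which multiply the
highest derivatives in $\ell$, and let $F$ be their Gram matrix in the metric
$G^{-1}$. I call $H$ {\it regular} if $k=1$ and $F$ is nonsingular, or $k=2$
and the six $\sigma^{ab}$ are independent, or $k\ge3$ and $F\neq0$. Closure and
regularity are unaffected by a point transformation $\phi\to\phi'(x,\phi)$ and
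by a rescaling $H\to\Omega(x,\phi)H$ with $\Omega>0$.

{\it Theorem 1. Let $H$ be regular and closed. Then $k\le2$ and, locally, after
a point transformation and a rescaling, $H$ is one of the following.

(i) A brane, with $G$ independent of $x$:
\begin{equation}
H=\tfrac12G^{ij}p_ip_j\pm\det\big(G_{ij}\partial_a\phi^i\partial_b\phi^j\big).
\label{brane}
\end{equation}

(ii) General relativity with $m-6$ scalar fields:
\begin{align}
H={}&\pi^{ab}\pi_{ab}-\tfrac12(\tr\pi)^2-\epsilon gR
+\tfrac12\gamma^{IJ}p_Ip_J\nonumber\\
&+\tfrac12\epsilon\,q^{ab}\gamma_{IJ}\partial_a\chi^I\partial_b\chi^J+gU(\chi),
\label{gr}
\end{align}
where $\epsilon=\pm1$, and $g_{ab}$ and $\gamma_{IJ}(\chi)$ are positive
definite.

(iii) A frozen theory, meaning that $k=2$ and $\{H,\cD\}=\{\cD,\cD\}=0$
identically. If $m=6$, then $G$ depends on $x$ alone and $V$ is affine in the
fields and their derivatives.}

All three occur. That Eqs.(\ref{brane}) and (\ref{gr}) close is well known
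\cite{ct,adm}: in each case Eq.(\ref{HH}) generates a diffeomorphism and $H$ is
a density. An example of (iii) is
\begin{equation}
H=p^{ab}p^{ab}-\tfrac12(p^{aa})^2-\partial_a\partial_bh_{ab}+\Delta h_{aa},
\label{frozen}
\end{equation}
for which $\cD^a=-2\partial_bp^{ab}$ leaves both parts of $H$ unchanged. This
is the weak-field approximation of \cite{om}, regarded as an exact theory.

The proof rests on two identities. The constraint $\cD[\xi]$ changes the fields
by a vector $X$, defined by $\cD[\xi]=\int G(v,X)$. Now vary $\cD[\xi]$ by
moving the fields in a direction $w$, while parallel transporting $v$ at each
$x$ with the Levi-Civita connection $\nabla$ of $G$. Write the result as
$\int G(Ev,w)$, so that $E$ is a differential operator. The flow of $K[N]$ is a
variation of this kind with $w=Nv$, and hence $\{K,\cD[\xi]\}=-G(Ev,v)$.
Separate Eq.(\ref{close}) by degree in $v$ and polarize. This gives
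\begin{gather}
\ell(X)=\cC V, \label{pot}\\
G(Ev,v')+G(v,Ev')=-\cC\,G(v,v'), \label{kin}
\end{gather}
for all horizontal $v,v'$. Multiplying $\xi$ by a field-dependent matrix or
operator adds only terms containing $\cD$ to Eq.(\ref{close}), so I may
reparametrize $X$ at will.

I begin with $k=1$. Put $y_a=\partial_a\phi$ and $e^a=G^{-1}V^a$, so that
$X=e^a\xi_a$. Let $\cW$ be the span of the $e^a$ and $\cN$ its orthogonal
complement. The horizontal velocities are the sections of $\cN$. This has
dimension $m-3\ge2$, and $G$ is nondegenerate on it. Let $V^{a,b}(u,w)$ be the
Hessian of $V$ with respect to $y_a$ and $y_b$. The terms of $G(Ev,w)$ which
contain derivatives of $\xi$ or $v$ are
$-\partial_b\xi_aV^{a,b}(v,w)-\xi_aV^{a,b}(\partial_bv,w)$. Eq.(\ref{kin})
therefore forces $\cC$ to have total order one,
\begin{equation}
\cC=c^{ab}\xi_a\partial_b+\kappa^{ab}\partial_b\xi_a+\beta^a\xi_a, \label{C}
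\end{equation}
and gives $\kappa=2c$ and $V^{a,b}(u,w)=c^{ab}G(u,w)$ for $u,w\in\cN$. The
terms in $\partial\xi$ of Eq.(\ref{pot}) give $F^{ab}=2Vc^{ab}$, so $c$ is
symmetric and invertible. The commutator of two $X$'s must lie in $\cW$, and
its terms in $\xi\,\partial\xi'$ give $V^{a,b}(u,w)=0$ for $u\in\cN$,
$w\in\cW$.

Set $z_a=(c^{-1})_{ab}e^b$, and for this paragraph let $d$ act only on the
$y$'s. The two conditions on the Hessian say that
$d(z_a-y_a)=\vartheta_a^b z_b$ for some 1-forms $\vartheta_a^b$. Apply $d$
again and take the product with $u\in\cN$ to get
$\vartheta_a^b\wedge G(u,dy_b)=0$. By Cartan's lemma $\vartheta_a^b$ lies in
the span of the three forms $G(u,dy_c)$. Two independent choices of $u$ give
spans that meet only in zero. Thus $z_a=y_a+\omega_a(x,\phi)$. With
$\Gamma_{ab}=G(z_a,z_b)$ the equation $F=2Vc$ becomes $c=2V\Gamma^{-1}$, and so
\[
dV=c^{ab}G(z_b,dz_a)=V\,d\ln|\det\Gamma|.
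\]
Hence $V=\rho(x,\phi)\det\Gamma$. A rescaling multiplies $\rho$ by $\Omega^4$,
so I can make $\rho=\pm1$.

Now write $X=Y^az_a$. For constant $Y$'s the commutator of two such
transformations is the curvature of the connection $\partial_a-\omega_a$. This
is independent of the $y$'s and lies in $\cW$ for an open set of them, so it
vanishes. A point transformation then removes $\omega_a$, and $X=\cL_Y\phi$
with the $\phi^i$ as scalars.

It remains to exclude an explicit dependence on $x$. Let $J$ be $G^{-1}$ times
the explicit derivative of $G$ along one coordinate. By Eqs.(\ref{pot}) and
(\ref{kin}) there is a function $\beta$ such that the trace of $J$ over $\cW$
is $\beta$, and $G(u,Ju)=-\beta G(u,u)$ on $\cN$. So $\tr J=(4-m)\beta$, and
$\beta$ does not depend on the $y$'s. The spaces $\cN$ sweep out an open set,
whence $J=-\beta\,\mathbb{I}$ and $\beta=-3\beta$. Thus $J=0$, and we have
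case (i).

For $k\ge2$ I need a supply of horizontal velocities. Along a given
configuration, choose any four-dimensional subbundle $\cE$ of field space. I
claim that there is a nonzero differential operator $\Pi$, with values in
$\cE$, such that $\Pi\psi$ is horizontal for every function $\psi$. This is the
usual counting argument for the Ore property \cite{ore}. Take $\Pi$ of order
$s$, and write it and the operators $\cD^a\Pi$ with all derivatives to the left
of the coefficients. If the $\cD^a$ have order at most $s_0$, then
$\cD^a\Pi=0$ is a system of at most $3\binom{s+s_0+3}{3}$ homogeneous linear
algebraic equations for $4\binom{s+3}{3}$ functions. For large $s$ Cramer's
rule gives a nonzero solution, analytic in $x$ and in any parameters. I denote
the principal symbol of $\Pi$ by $\pi(\theta)$.

Choose $\cE$ so that $G$ is positive on it, and apply Eq.(\ref{kin}) to the
constraint in Eq.(\ref{HH}). Give $N_1,N_2$ the wave covectors
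$\zeta_1,\zeta_2$, with sum $\zeta$. Let $v,v'$ be $\Pi$ applied to waves with
covectors $\theta,\theta'$, and scale all four covectors to infinity. The
operator $E$ has total order at most $2k$ in $(N_1,N_2,v)$. Since
$G(\pi(\theta),\pi(\theta'))$ is a nonzero polynomial, the total order of $\cC$
is also at most $2k$. Call its symbol of order $2k$
$\cC(\zeta_1,\zeta_2,\theta+\theta')$.

Every term of order $2k$ in $E$ comes from integrating $k$ derivatives off $w$.
Its symbol therefore contains $k$ factors of $\theta+\zeta$. Put
$\theta=t\zeta$, $\theta'=t'\zeta$ and $u=\pi(\zeta)$. After cancelling a power
of $tt'$, Eq.(\ref{kin}) becomes
\[
\cC\big(\zeta_1,\zeta_2,(t+t')\zeta\big)\,G(u,u)=\Phi(t)+\Phi(t'),
\]
where $\Phi$ is a polynomial divisible by $(1+t)^k$. Applying
$\partial_t\partial_{t'}$ shows that the left side is affine in $t+t'$, and so
$\Phi$ is affine. As $k\ge2$ it must vanish. Therefore
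$\cC(\zeta_1,\zeta_2,0)=0$.

Let $\sigma(\theta)$ be the principal symbol of $\ell$, and let
$F(\theta,\eta)=G^{-1}(\sigma(\theta),\sigma(\eta))$. Here
$GX=N_2\ell^*N_1-N_1\ell^*N_2$, where $\ell^*$ is the adjoint. So the terms of
order $2k$ in Eq.(\ref{pot}) now say that $F(\zeta_1,\zeta)=F(\zeta_2,\zeta)$,
or equivalently $F(\theta+\eta,\eta)=(-1)^kF(\theta,\eta)$. The polynomial
$t\mapsto F(\theta+t\eta,\eta)$ is periodic, hence constant:
\begin{equation}
F(\theta+t\eta,\eta)=F(\theta,\eta). \label{shear}
\end{equation}

For odd $k$ this gives $F=0$. For even $k$, on any plane of covectors $F$ is a
constant times $(\theta_1\eta_2-\theta_2\eta_1)^k$. If the constant is not
zero, the $k+1$ coefficients of $\sigma(\theta)$ on that plane have a
nonsingular antidiagonal Gram matrix. When $k\ge4$ the first two of them span a
totally null plane, which the signature of $G$ forbids. Thus $F=0$ for every
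$k\ge3$, and a regular theory has $k\le2$.

I turn to $k=2$. A covector written in place of an index will denote
contraction, as in $\sigma^{a\theta}=\sigma^{ab}\theta_b$. By Eq.(\ref{shear}),
$F(\theta,\eta)$ is a quadratic form in $\theta\times\eta$. The covectors
$\sigma^{\theta\theta}$ are nonzero and null, so $G$ is Lorentzian. By
continuity they lie in one half of the light cone, and by regularity they are
parallel only when the $\theta$'s are. So the quadratic form is negative
definite. In three dimensions this means that
\begin{equation}
F^{ab,cd}=q^{ac}q^{bd}+q^{ad}q^{bc}-2q^{ab}q^{cd} \label{F}
\end{equation}
for a unique positive definite $q^{ab}$. This is the first sign of a metric,
although it may still depend on derivatives of the fields.

Let $e^{ab}=G^{-1}\sigma^{ab}$ and let $\cW$ be their span. Write $\sigma(u)$
for the matrix $\sigma^{ab}(u)$, and let $\cK_\theta$ be the space of $u$ with
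$\sigma^{a\theta}(u)=0$. If $\sigma(u)=n\otimes n$ and $n\cdot\theta=0$, then
$u\in\cK_\theta$. If also $u\in\cW$, inverting Eq.(\ref{F}) gives
$G(u,u)=\frac14|n|^4$. So $G$ does not vanish on $\cK_\theta$.

I will use two elementary facts. First, suppose that a matrix $Z^{ab}(u)$ is
linear in $u$ and that $Z^{a\theta}(u)=0$ whenever $u\in\cK_\theta$. Then $Z$
vanishes when $\sigma(u)=0$, and it is divisible by $n^b$ when
$\sigma(u)=n\otimes n$. Hence
\begin{equation}
Z^{ab}=\lambda^a_c\,\sigma^{cb}, \label{fact}
\end{equation}
and $\lambda$ is a multiple of the identity if $Z$ is symmetric. Second, at any
point, taken as origin, there are horizontal formal power series with leading
term $(\theta\cdot x)^ju$, for any $u\in\cK_\theta$ if $j\ge1$ and for any $u$
if $j=0$. The higher terms can be found one by one, because the divergence maps
symmetric polynomial matrices onto polynomial vectors.

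Suppose that $\cC$ differentiates its argument $j\ge2$ times. Use leading terms
$(\theta\cdot x)^{j-1}u$ and $(\theta\cdot x)u$ in Eq.(\ref{kin}), with
$G(u,u)\neq0$. The left side vanishes at the origin, and so must the $j$th
order symbol of $\cC$. Hence $\cC=Y^b\partial_b+\cC_0$, with $Y$ and $\cC_0$
linear in $\xi$ and its derivatives. Next take $v$ vanishing at the origin and
$v'$ arbitrary there, to get $Ev=-Y^b\partial_bv$ at that point. It follows
that, for every horizontal $v$,
\begin{equation}
Ev=-Y^b\partial_bv-{\cal A}v, \label{E}
\end{equation}
where ${\cal A}$ is a matrix. By Eq.(\ref{kin}) the symmetric part of
$G{\cal A}$ is $\frac12(\cC_0G+Y^b\partial_bG)$.

Eq.(\ref{E}) will fix the way in which $V$ depends on derivatives. Give
$\xi,v,w$ the wave covectors $-\theta-\eta$, $\theta$, $\eta$. Let $j$ be the
highest total order in $(\xi,v)$ on either side of Eq.(\ref{E}), and let $L_j$
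be the symbol of $G(Ev,w)$ at that order. By the second fact,
\begin{equation}
L_j=\big[y(\theta+\eta)\cdot\eta\big]G(u,w)+T(\theta+\eta)(u,w) \label{sym}
\end{equation}
for $u\in\cK_\theta$, and for all $u$ when $\theta=0$. The polynomials $y$ and
$T$ have degrees $j-1$ and $j$ and are linear in $\xi$. They vanish only if the
corresponding parts of $Y$ and ${\cal A}$ do. The symmetric part of $T$ is a
multiple of $G$.

Let $V_{22}$, $V_{21}$, $V_{11}$ be the blocks of the Hessian of $V$ with
respect to $\partial^2\phi$ and $\partial\phi$. From Eq.(\ref{D}), $L_j=0$ for
$j\ge4$, and
\begin{align*}
L_3&=V_{22}(u,\xi,\theta-\eta;w,\eta,\eta),\\
L_2&=V_{21}(w,\eta,\eta;u,\xi)+V_{21}(u,\xi,\theta-\eta;w,\eta),\\
L_1&=V_{11}(u,\xi;w,\eta)+S^{\xi\theta}(u,w)-S^{\xi\eta}(u,w).
\end{align*}
Each line applies once the Hessian blocks in the lines above it vanish. In the
last, $S^{ab}(u,w)=(\nabla_w\sigma^{ab})(u)$, and normal coordinates for $G$
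are used at the point.

Let $j\ge2$ and put $\eta=0$ in Eq.(\ref{sym}). This gives
$T(\theta)(u,\cdot)=0$ for $u\in\cK_\theta$. Taking $w=u$ shows that $T$ has no
symmetric part. Hence
$T(\theta)=t_{cd}\,\sigma^{c\theta}\otimes\sigma^{d\theta}$, with
$t_{cd}(\theta)$ antisymmetric. The part of the right side of Eq.(\ref{sym})
which is linear in $\eta$ is then
\begin{equation}
[y(\theta)\cdot\eta]\,G(u,w)+t_{cd}\,\sigma^{c\eta}(u)\,\sigma^{d\theta}(w).
\label{lin}
\end{equation}

For $j\ge3$ this must vanish. Taking $w\in\cK_\theta$ gives $y=0$. Taking
$\sigma(u)=n\otimes n$ then shows that $t$ annihilates the plane
$n\cdot\theta=0$, so $t=0$. Thus $L_3=0$. Its part with $\theta=0$ gives
$V_{22}(u,\xi,\eta;w,\eta,\eta)=0$ for all $u$. The rest, with
Eq.(\ref{fact}), gives
$V_{22}(u,\xi,\theta;w,\eta,\eta)=\lambda(w,\eta)\sigma^{\xi\theta}(u)$.
Together these force $V_{22}=0$.

For $j=2$ write $y(\theta)\cdot\eta=y(\xi,\theta,\eta)$, which is trilinear.
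The expression (\ref{lin}), and Eq.(\ref{sym}) at $\theta=0$, give
\begin{align}
&V_{21}(u,\xi,\theta;w,\eta)=y(\xi,\theta,\eta)G(u,w)\nonumber\\
&\qquad+t_{cd}\,\sigma^{c\eta}(u)\sigma^{d\theta}(w),\qquad u\in\cK_\theta,
\label{a}\\
&V_{21}(w,\eta,\eta;u,\xi)-V_{21}(u,\xi,\eta;w,\eta)\nonumber\\
&\qquad=y(\xi,\eta,\eta)G(u,w)+T(\eta)(u,w). \label{b}
\end{align}
Add these with $\theta=\eta$ and $u\in\cK_\eta$, and rename the arguments:
\begin{equation}
V_{21}(u,\theta,\theta;w,\eta)=2y(\eta,\theta,\theta)G(u,w),\quad
w\in\cK_\theta. \label{c}
\end{equation}
Take $u=w\in\cW$ with $\sigma(u)=n\otimes n$ and $n\cdot\xi=n\cdot\theta=0$.
Polarizing Eq.(\ref{c}) and comparing with Eq.(\ref{a}) gives
$y(\xi,\theta,\eta)=y(\eta,\theta,\xi)+y(\eta,\xi,\theta)$. So $y$ is symmetric
in its first two arguments, its cyclic sum vanishes, and then $y=0$.

Eqs.(\ref{a}) and (\ref{c}) now show that $V_{21}$ depends on $u$ and $w$ only
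through $\sigma(u)$ and $\sigma(w)$. It is enough to take these to be
$n'\otimes n'$ and $n\otimes n$. By Eq.(\ref{c}) the quadratic form
$\theta\mapsto V_{21}(u,\theta,\theta;w,\eta)$ is divisible by $n\cdot\theta$.
When $n'\cdot\eta=0$, Eq.(\ref{a}) puts $\eta$ in its kernel, and for
$n\cdot\eta\ne0$ this makes it vanish. Therefore
\[
V_{21}(u,\theta,\theta;w,\eta)=(n'\cdot\eta)(n\cdot\theta)\,r(n',n,\theta),
\]
with $r$ trilinear. By Eq.(\ref{a}), $r=0$ when
$n\cdot\theta=n'\cdot\theta=0$, so
$r=(n\cdot\theta)\tau(n')+(n'\cdot\theta)\tau'(n)$ with $\tau,\tau'$ linear.
Eq.(\ref{b}) with $n\cdot\eta=0$ gives $\tau'=2\tau$. For $n'\cdot\theta=0$,
Eq.(\ref{a}) then reduces to
\[
t_{cd}\,n'^cn^d=(n\cdot\xi)\tau(n')+(n'\cdot\xi)\tau(n).
\]
Setting $n=n'$ gives $\tau=0$. Hence $V_{21}=0$ and $t=0$.

Only $j=1$ is left. The covectors $\sigma^{ab}$, and with them $q^{ab}$, depend
on $(x,\phi)$ alone, and $\cC$ has the form of Eq.(\ref{C}). We have
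$y^b=c^{ab}\xi_a$ and $T(\theta)=T^{\xi\theta}$. The symmetric part of the
bilinear form $T^{ab}$ is $\alpha^{ab}G$, where $\alpha=\kappa/2-c$. With the
help of Eq.(\ref{fact}), Eq.(\ref{sym}) splits into
\begin{align}
S^{ab}(u,w)&=T^{ab}(u,w)+\lambda^a_c(w)\,\sigma^{cb}(u), \label{S}\\
V_{11}^{a,b}(u,w)&=c^{ab}G(u,w)+S^{ab}(u,w)+T^{ab}(u,w). \label{V11}
\end{align}
Since $V_{11}^{a,b}(u,w)=V_{11}^{b,a}(w,u)$, putting $u=w$ shows that
$\kappa=2(c+\alpha)$ is symmetric. From Eq.(\ref{D}),
\begin{equation}
X=-e^{ab}\partial_b\xi_a+f^a\xi_a,\quad Gf^a=V^a-2\partial_b\sigma^{ab}.
\label{X}
\end{equation}
By Eqs.(\ref{S}) and (\ref{V11}), the derivative of $f^a$ with respect to
$\partial_b\phi$, in the direction $w$, is
\begin{equation}
c^{ab}w-\lambda^a_c(w)\,e^{cb}. \label{df}
\end{equation}

Consider the coefficient of $\partial_b\xi_a$ in Eq.(\ref{pot}), and
antisymmetrize it in $a$ and $b$. The right side and all the terms coming from
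$e^{ab}$ drop out. What remains contains second derivatives of the fields only
through $2\sigma^{bd}(\partial_df^a)$. Hence
$c^{a\eta}\sigma^{b\eta}(w)-\lambda^a_c(w)F^{c\eta,b\eta}$ is symmetric in $a$
and $b$. In a $q$-orthonormal frame, with $s=\sigma(w)$ and
$\Lambda=\lambda(w)$, this reads
\[
(c\eta)\wedge(s\eta)+(\Lambda\eta)\wedge\eta=|\eta|^2(\Lambda-\Lambda^{\rm T}).
\]
For complex null $\eta$, wedging with $\eta$ gives
$c\eta\wedge s\eta\wedge\eta=0$ for all $s$. So every null vector is an
eigenvector of $c$, and $c$ is a multiple $\mu$ of the identity. Wedging with a
general $\eta$ then makes $\Lambda$ symmetric, and we are left with
$(\Lambda\eta-\mu s\eta)\wedge\eta=0$. Thus
\begin{equation}
c^{ab}=\mu q^{ab},\qquad
\lambda^a_c=\mu\,\sigma^{ab}q_{bc}+\nu\,\delta^a_c, \label{mu}
\end{equation}
where $q_{ab}$ is the inverse of $q^{ab}$ and $\nu$ is a covector.

From now on $d$ is the exterior derivative in field space at fixed $x$. Take
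the parts of Eqs.(\ref{S}) and (\ref{V11}) which are symmetric in $a,b$ and
antisymmetric in $u,w$. This part of $V_{11}$ is zero. Eliminating $T$ gives
$d\sigma^{ab}=\frac12\nu\wedge\sigma^{ab}$. So $\nu$ depends only on
$(x,\phi)$, and $d\nu\wedge\sigma^{ab}=0$ for six independent $\sigma^{ab}$.
Hence $\nu=-2\,d\ln\Omega$ locally, and rescaling $H$ by this $\Omega$ makes
the $\sigma^{ab}$ closed. For the rescaled theory $\nu=0$, and
\begin{equation}
S^{ab}(u,w)=\alpha^{ab}G(u,w)+\mu\,q_{cd}\,\sigma^{c(a}(u)\,\sigma^{b)d}(w).
\label{S2}
\end{equation}
Use this to differentiate $F^{ab,cd}=G^{-1}(\sigma^{ab},\sigma^{cd})$. The
identity $F^{\theta\theta,\theta\theta}=0$ gives
$\alpha^{\theta\theta}\sigma^{\theta\theta}=0$, so $\alpha=0$. Then
\[
dF^{\theta\theta,\eta\eta}=2\mu\big(2q^{\theta\eta}\sigma^{\theta\eta}
-q^{\eta\eta}\sigma^{\theta\theta}-q^{\theta\theta}\sigma^{\eta\eta}\big),
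\]
and comparison with Eq.(\ref{F}) gives
\begin{equation}
dq^{ab}=\mu\,\sigma^{ab}. \label{dq}
\end{equation}
Applying $d$ once more shows that $\mu$ depends on $x$ alone. By
Eq.(\ref{S2}) the distribution $\cW$ is parallel. So, locally, field space is
the Riemannian product of a six-dimensional factor tangent to $\cW$ and a
positive definite factor, with coordinates $\chi^I$ and metric
$\gamma_{IJ}(x,\chi)$.

Suppose that $\mu\ne0$. A rescaling by $\Omega(x)$ multiplies $q$ by
$\Omega^{3/2}$ and $\mu$ by $\Omega^{1/2}$, so I can set $\mu=\epsilon=\pm1$.
By Eq.(\ref{dq}) the $q^{ab}$ are coordinates on the first factor. Define
$g_{ab}$ by $g\,g^{ab}=q^{ab}$. Eq.(\ref{F}) then says that $K$ is the kinetic
term of Eq.(\ref{gr}).

Let $V_0$ be the potential of Eq.(\ref{gr}) with $U=0$. Its second derivative
part is $\epsilon\,\partial_a\partial_bq^{ab}$, the same as that of $V$. As in
Eq.(\ref{dirac}), its vector $X$ is $\cL_Y\phi$, where
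$Y^b=\epsilon q^{ab}\xi_a$ and the $\chi^I$ are scalars. Eqs.(\ref{X}),
(\ref{df}) and (\ref{mu}) show that our $X$ has the same terms in
$\partial\xi$ and $\partial\phi$. Therefore
\begin{gather*}
X=\cL_Y\phi+Y^a\omega_a(x,\phi),\\
V=V_0+\epsilon q^{ab}G(\omega_a,\partial_b\phi)+V_1(x,\phi).
\end{gather*}
Take $Y$ constant, and let $\hat\partial_a$ denote the derivative with respect
to explicit $x$. Eqs.(\ref{kin}) and (\ref{pot}) become
\begin{align}
\cL_{\omega_a}G^{-1}-\hat\partial_aG^{-1}&=\beta_aG^{-1}, \label{w1}\\
\ell(\omega_a)-\hat\partial_aV&=\beta_aV, \label{w2}
\end{align}
for some functions $\beta_a(x,\phi)$.

The second derivative terms of Eq.(\ref{w2}) show that the $q$-components of
$\omega_a$ obey $d\omega_a^{bc}=\beta_a\,dq^{bc}$. So $\beta_a=\beta_a(x)$ and
$\omega_a^{bc}=\beta_aq^{bc}+k_a^{bc}(x)$. The $qq$-component of
Eq.(\ref{w1}) is then $k_a^{bc}\,\partial F/\partial q^{bc}=\beta_aF$. One side
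is linear in $q$ and the other quadratic, so $k_a=0$ and $\beta_a=0$. The mixed
component of Eq.(\ref{w1}) says that $\omega_a^I$ is independent of $q$, and
the $\chi\chi$-component that the connection $\hat\partial_a-\omega_a$
preserves $\gamma$.

Complete the square in $V$, so that $\partial_a\chi$ appears only through
$\partial_a\chi+\omega_a$. The terms of Eq.(\ref{w2}) which are linear in this
combination say that the connection is flat. A change of the $\chi^I$ removes
it, and then neither $\gamma$ nor $V_1$ depends on $x$. Finally $X=\cL_Y\phi$,
and Eq.(\ref{pot}) makes $V_1(q,\chi)$ a density of weight two. So
$V_1=gU(\chi)$, which is case (ii).

Suppose instead that $\mu=0$ identically. Then $c$, $\kappa$, $\lambda$ and $S$
vanish. We have $\sigma^{ab}=dh^{ab}$ for flat coordinates $h^{ab}$ on the
first factor, and $F$ depends only on $x$. By Eq.(\ref{df}), $f^a$ depends only
on $(x,\phi)$, and $\cC=\beta^a\xi_a$. Take $\xi$ constant. The second
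derivative terms of Eq.(\ref{pot}) give $d[\sigma^{bc}(f^a)]=\beta^adh^{bc}$,
while Eq.(\ref{kin}) gives $\cL_{f^a}G^{-1}=\beta^aG^{-1}$. The $hh$-component
of the latter is $-2\beta^aF=\beta^aF$, so $\beta^a=0$.

The $e^{ab}$ and $f^a$ are thus Killing vectors of $G$, and $\ell(X)=0$, so
that $\{H,\cD\}=0$ exactly. Each $\cD[\xi]$ is a sum of brackets of $H$'s, and
the Jacobi identity gives $\{\cD,\cD\}=0$. If $m=6$, then $G$ and $f^a$, and so
also $V^a$, depend on $x$ alone. The terms in $\partial\xi$ of $\ell(X)=0$ then
show that the same is true of $\partial V/\partial h^{ab}$. This is case (iii),
and the proof of Theorem 1 is complete. In a frozen theory with six fields
$\dot p=-\ell^*N$ does not involve the fields, and there are no waves.

I now return to the linear group. In \cite{om} the fields are positive
symmetric matrices $M_{ab}$, with momenta $P^{ab}$. Up to a rescaling the
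constraint is
\begin{align}
H={}&AM_{ab}M_{cd}P^{ac}P^{bd}-\tfrac12B(M_{ab}P^{ab})^2\nonumber\\
&-(\det M)\,Q, \label{gl}
\end{align}
where $Q$ is a local function of $M$ which is a scalar under translations and
under $GL(3)$. I take the kinetic term to be nondegenerate, $A\ne0$ and
$3B\ne2A$. Changing the sign of $H$ if necessary, $A>0$, and then $G$ has at
most one negative direction. No regularity assumption is needed for what
follows.

{\it Theorem 2. (a) Let $Q$ have any finite order. Suppose that $H$ closes,
with analytic coefficients, near the constant field $M_{ab}=\delta_{ab}$, and
that the linearization of $Q$ there involves the trace-free part of the
perturbation. Then $A=B$, and $Q$ is a nonzero constant times the scalar
curvature of $M$, plus a constant.

(b) For all such $A$ and $B$ and any constant $\rho\ne0$, $H$ closes wherever
$\det\Gamma\neq0$ if
\begin{gather}
Q=\rho\,\det(M^{ac}\Gamma_{cb}), \label{Q}\\
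\Gamma_{ab}=M^{cd}M^{ef}\Big(M_{ce,a}M_{df,b}
-\frac{B\,M_{cd,a}M_{ef,b}}{3B-2A}\Big).\nonumber
\end{gather}}

To see (b), note that $\Gamma_{ab}$ is a constant multiple of
$G(\partial_aM,\partial_bM)$, so that $H$ is a brane. The function in
Eq.(\ref{Q}) is a polynomial in the traces of powers of $M^{-1}\Gamma$. It is
thus made by contracting upper with lower indices, exactly as \cite{om}
requires. There are six fields and four first class constraints, leaving two
degrees of freedom. For $A=B=1$ and $\rho<0$ it has the kinetic term of general
relativity, and describes a relativistic 3-brane moving in a six-dimensional
spacetime of matrices. Its diffeomorphisms treat the entries of $M$ as scalars.
So general relativity is not forced by the linear group and closure, even if
one insists on waves and on two degrees of freedom.

For (a), I first note a consequence of integration by parts. Let $\ell$ have
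order $k\ge2$ and symbol $\sigma(\eta)$, and let $v$ be a wave with covector
$\theta$ and polarization $u$. At high frequency the leading skew part of
$N\mapsto\ell(Nv)$ is proportional to $\sigma(\eta)(u)$ for odd $k$, and to
$\theta\cdot\partial_\eta\sigma(\eta)(u)$ for even $k$. In either case its
vanishing implies that
\begin{equation}
\sigma(\eta+t\theta)(u)=\sigma(\eta)(u). \label{tr}
\end{equation}

By rotation invariance the linearization at $M=\delta$ is
$\ell_0(w)=P_1(\Delta)\partial_a\partial_bw_{ab}+P_2(\Delta)w_{aa}$, with
polynomials $P_1\ne0$ and $P_2$. Choose $\cE$ inside the trace-free matrices.
If $P_1$ is not constant, the symbol on $\cE$ is divisible by $|\eta|^2$. A
nonzero multiple of $|\eta|^2$ cannot satisfy Eq.(\ref{tr}), so $\pi=0$, which
is a contradiction.

If $P_2$ has degree two or more, the highest skew term gives
$\partial_a\tr v=0$. So $\Pi\psi$ is trace-free, and hence divergence-free.
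Choose $\cE$ to be spanned by the identity and the three off-diagonal matrices.
No nonzero off-diagonal symmetric matrix annihilates a generic $\theta$, and
again $\pi=0$. Therefore
\[
\ell_0(w)=-C\,\partial_a\partial_bw_{ab}+D\,\Delta w_{aa}+{\rm const}\cdot w_{aa},
\]
with $C\neq0$. The space $\cK_\theta$ for $\ell_0$ is defined by
$Cu\theta=D\theta\,\tr u$. It has dimension three for every complex
$\theta\ne0$, and its trace-free part has dimension two.

Next put $M=\delta+sh$, with $h$ any polynomial matrix, and expand
$\ell=\sum s^j\ell_j$. Suppose that some $\ell_j$ has order $l\ge3$. Take the
least such $j$, and let $\sigma_j$ be the symbol. For constant $\cE$, choose
$\Pi=\sum s^j\Pi_j$ analytic in $s$, and divide by a power of $s$ so that
$\Pi_0\neq0$. At order $s^0$, self-adjointness gives
$\pi_0(\theta)\in\cE\cap\cK_\theta$. At order $s^j$ it says that the skew part
of $N\mapsto\ell_j(N\Pi_0\psi)$ has order at most one, because the earlier
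$\ell$'s have order at most two. So $\sigma_j$ obeys Eq.(\ref{tr}) with
$u=\pi_0(\theta)$. We can choose $\cE$ to meet $\cK_\theta$ in any given line.
By continuity Eq.(\ref{tr}) holds for all $u\in\cK_\theta$, and by analytic
continuation it holds for complex $\theta$.

Let $n$ be a complex null vector. Then $n\otimes n\in\cK_\theta$ whenever
$n\cdot\theta=0$, so $\sigma_j(\eta)(n\otimes n)=f(n)(n\cdot\eta)^l$. For fixed
generic $\eta$ the left side has degree four on the conic $n\cdot n=0$, while
the right side has two zeros of order $l\ge3$. So both vanish. The $n\otimes n$
span the trace-free matrices, and hence $\sigma_j(\eta)(u)=f(\eta)\tr u$. Each
$\cK_\theta$ contains a matrix with nonzero trace, so $f$ is invariant under
all translations and is zero. This contradiction shows that $k=2$.

If $C=3D$, then at $M=\delta$ the symbol $\sigma^{\theta\theta}$ is nonzero and
trace-free. This gives $F(\theta,\theta)\ne0$, contrary to Eq.(\ref{shear}).
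So $C\ne3D$, and $H$ is regular. We know then that $\sigma^{ab}$ contains no
derivatives of $M$. Invariance gives
$\sigma^{ab}(w)=-\det M\,(Cw^{ab}-DM^{ab}w^c_c)$ and
$q^{ab}=q_0\det M\,M^{ab}$, with $q_0$ constant. After the rescaling,
Eq.(\ref{dq}) reads $d(\Omega^{3/2}q^{ab})=\mu\Omega\sigma^{ab}$, and its
trace-free part is $q_0\Omega^{1/2}=\mu C$. Thus $\mu\ne0$, and $\Omega$ is
constant once $|\mu|=1$. We are in case (ii), with $g_{ab}$ a constant multiple
of $M_{ab}$ and no scalar fields. This proves (a).

Caveats: Theorem 1 is local, and I have used three space dimensions in an
essential way. The irregular theories are not classified, and they do exist.
For example,
$H=p_1p_2+\frac12(p_3^2+\dots+p_m^2)+\partial_1^k\phi^1$ closes for every $k$,
with secondary constraint $p_2$ or $\partial_1p_2$. The proof shows that at
order $k\ge3$ the leading symbol must always be null in this way. The ultralocal
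theories, such as strong gravity \cite{i}, have $k=0$ and close trivially. My
definition of closure admits no tertiary constraints, so it leaves out gauge
fields and the constant mean curvature theories of \cite{am}. It also assumes
that $\cC$ is independent of the momenta, as it is in general relativity. The
kinetic terms considered in \cite{gs} are more general than mine, although they
are assumed to be covariant.

Within these limits, spatial covariance need not be postulated in any form. The
metric is read off from the Gram matrix of the second derivative terms in the
potential, and one number $\mu$ at each point decides whether it is dynamical.
If it is, every other field is a scalar and all of them share its light cone.
It would be interesting to allow tertiary constraints linear in the momenta,
and to see whether Yang--Mills fields then arise in the same way.

\end{document}
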